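\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\T}{\mathbb T^2}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\db}{\bar\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[Bubbles in minimal tori and higher Laplace eigenvalues]
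{Bubbles in minimal tori and the maximization of higher Laplace eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the supremum of the \(k\)-th Laplace eigenvalue over unit area
metrics on the torus. Kao, Lai, and Osting conjectured that it equals
\(8\pi^2/\sqrt3+8\pi(k-1)\), and this is known for \(k\le2\). By a theorem of
Petrides, the first counterexample would be a minimal torus in some sphere. We
prove that a linearly full minimal torus in \(\Sp^n\), \(n\ge6\), of spectral
index \(k\), whose flux has rank greater than four, satisfies
\(\bar\lambda_k\le\Lambda_{k-3}+24\pi\), where \(\Lambda_{k-3}\) is the supremum
in its conformal class. For all \(k\) at once, this reduces the conjecture to
minimal tori in \(\Sp^5\) and minimal tori with flux of rank at most four. These
two cases are left open. The proof combines an index inequality for the Moutard
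transformation with a Pick-type extremal problem on the Fermi curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher normalized eigenvalues on tori}

For a closed Riemannian surface \((M,g)\) with Laplace eigenvalues
\(0=\lambda_0<\lambda_1\le\lambda_2\le\ldots\) put
\[
\bar\lambda_k(M,g)=\lambda_k(M,g)\Area(M,g),\quad
\Lambda_k(M,[g])=\sup_{g'\in[g]}\bar\lambda_k(M,g'),\quad
\Lambda_k(M)=\sup_{[g]}\Lambda_k(M,[g]).
\]
By attaching a round sphere, Colbois and El~Soufi~\cite{CE} showed that
\begin{equation}\label{eq:CE}
\Lambda_k(M,[g])\ge\Lambda_{k-1}(M,[g])+8\pi,\qquad k\ge1.
\end{equation}
On the sphere and the projective plane equality holds for all \(k\ge2\):
\(\Lambda_k(\Sp^2)=8\pi k\) by~\cite{KNPP1} and
\(\Lambda_k(\mathbb{RP}^2)=8\pi k+4\pi\) by~\cite{Kar}.

On the torus the first eigenvalue is now understood. Nadirashvili~\cite{Nad2}
proved that \(\Lambda_1(\T)=8\pi^2/\sqrt3\). The flat metric is maximal in the
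rhombic classes considered in~\cite{EIR}. For the other classes
Morozov~\cite{Mor} constructed rotationally symmetric critical metrics and
conjectured that they are maximal, and Mukherjee~\cite{Muk} confirmed this. For
higher eigenvalues the main question is the following.

\begin{conjecture}[Kao, Lai, and Osting~\cite{KLO}]\label{con:KLO}
For every \(k\ge1\),
\[
\Lambda_k(\T)=\frac{8\pi^2}{\sqrt3}+8\pi(k-1).
\]
\end{conjecture}

The lower bound follows from~\eqref{eq:CE}. Pigazzini~\cite{Pig} recently proved
the case \(k=2\). Kang~\cite{Kang} showed that
\(\Lambda_k(\T,[g])\le8\pi k+2\pi^2\lceil k/2\rceil/b\) in the class of modulus
\(a+ib\), which gives the conjectured bound when \(b\) is large compared with
\(k\).

On \(\Sp^2\) and \(\mathbb{RP}^2\) all \(k\) are treated in two steps. A first
counterexample would be induced by a minimal immersion into some \(\Sp^n\), and
such immersions are then excluded using Calabi's twistor description~\cite{Cal}.
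The first step works on the torus. The second does not, since minimal tori need
not come from the twistor construction, see~\cite{Hit,Bur}. Even the bound on
\(n\) supplied by multiplicity estimates~\cite{Nad1} grows with \(k\). We carry
out the second step in all dimensions \(n\ge6\), under a nondegeneracy
assumption.

By a \textbf{minimal torus} we mean a nonconstant weakly conformal harmonic map
\(u\colon(\T,[g])\to\Sp^n\), so branch points are allowed. Its \textbf{spectral
index} is the number of eigenvalues of the induced metric \(g_u\) that are less
than \(2\). The matrix valued form \(*(du\,u^T-u\,du^T)\) is closed, and its
periods
\[
B_\gamma=\int_\gamma*(du\,u^T-u\,du^T)\in\mathfrak{so}(n+1),\qquad
\gamma\in H_1(\T,\mathbb Z),
\]
form the \textbf{flux} of \(u\). The \textbf{rank} of the flux is the
codimension of \(\bigcap_\gamma\ker B_\gamma\). For example, a linearly full
homogeneous torus in \(\Sp^n\) has flux of rank \(n+1\). Our first main result
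is the following.

\begin{theorem}\label{th:main}
Let \(u\colon(\T,[g])\to\Sp^n\) be a linearly full minimal torus of spectral
index \(k\). Suppose that \(n\ge6\) and that the flux of \(u\) has rank greater
than four. Then \(k\ge3\) and
\[
\bar\lambda_k(\T,g_u)\le\Lambda_{k-3}(\T,[g])+24\pi
\le\Lambda_{k-1}(\T,[g])+8\pi.
\]
\end{theorem}

The bound \(n\ge6\) is optimal, since the equilateral torus in \(\Sp^5\) has
flux of rank six and \(k=1\). Our second main result is a reduction of
Conjecture~\ref{con:KLO} that does not depend on \(k\).

\begin{theorem}\label{th:reduction}
Suppose that Conjecture~\ref{con:KLO} fails, and let \(k\) be the first index
for which it does. Then \(\Lambda_k(\T)=\bar\lambda_k(\T,g_u)\) for a minimal
torus \(u\) of spectral index \(k\). Every such \(u\) either lies in a great
sphere of dimension at most five or has flux of rank at most four.
\end{theorem}

We do not prove Conjecture~\ref{con:KLO}. The two cases that remain are
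discussed in sec.~\ref{sec:disc}.

\subsection{The main technical results}

Write \(\T=\C/\Gamma\), \(\partial=\partial_z\), and \(\Delta=4\partial\db\).
Integrals over \(\T\) are taken with respect to \(dx\,dy\). A \textbf{potential}
is a smooth real function \(V\) on \(\T\), of any sign. We denote by \(\ind V\)
and \(\nul V\) the index and the nullity of
\[
Q_V(f)=\int|df|^2-Vf^2.
\]
For a minimal torus of spectral index \(k\), the potential \(V=|du|^2\) has
\(\ind V=k\) and \(\int V=\bar\lambda_k(\T,g_u)\).

A \textbf{solution} for \(V\) is a function \(\chi\colon\C\to\C\) with
\(\Delta\chi+V\chi=0\). For each solution there is a real function \(\tau\) on
\(\C\), unique up to an additive constant, such that
\begin{equation}\label{eq:tau}
\partial\tau=\bar\chi\,\partial\chi-\chi\,\partial\bar\chi.
\end{equation}
Indeed, \(\db\) of the right hand side is the real function
\(|\partial\chi|^2-|\db\chi|^2\). The passage from \(V\) to
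\(V+2\Delta\log\tau\) is the classical double Moutard transformation.
See~\cite{TT}, where it is used to produce blow-up. We show that it almost
preserves the index.

\begin{theorem}\label{th:moutard}
Let \(\chi\) be a periodic solution for \(V\), and let \(\tau\) be a positive
periodic function satisfying~\eqref{eq:tau}. Then
\(\ind(V+2\Delta\log\tau)\le\ind V+2\).
\end{theorem}

The transformation preserves \(\int V\). When \(\tau\) acquires a zero of order
\(2j\), the new potential develops a bubble of mass \(8\pi j\) and index
\(2j-1\). Removing it lowers the index by at least \(2j-3\) in total, and this
is at least \(j\) when \(j\ge3\). The difficulty is to make a zero of such high
order the \emph{global} minimum of \(\tau\).

\begin{theorem}\label{th:tau}
Let \(u\) be as in Theorem~\ref{th:main} and \(V=|du|^2\). There is a potential
\(V'\) on the same torus with
\[
\int V'=\int V,\qquad\ind V'\le\ind V,
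\]
together with a periodic solution \(\chi\) for \(V'\) and a periodic function
\(\tau\ge0\) satisfying~\eqref{eq:tau}, such that
\(\tau=|z|^{2j}+O(|z|^{2j+1})\) at the origin for some \(j\ge3\).
\end{theorem}

Here is a model case. If \(V\) is a positive constant and \(\phi\) is a real
periodic solution, then \(\chi=\partial\phi\) and
\(\tau=|\partial\phi|^2+V\phi^2/4\) satisfy~\eqref{eq:tau}. If \(\nul V\ge8\),
then some \(\phi\ne0\) vanishes to order four at the origin, and \(j\ge3\).

In general, \(V'\) is found among the potentials that have the same Fermi curve
as \(V\). We use the monodromy construction of Hitchin~\cite{Hit} and the theory
of operators that are finite-gap at one energy~\cite{VN,IKN}. The link between
this theory and harmonic maps to spheres is due to Krichever~\cite{Kri}, see
also~\cite{KN}. We prove what we need, because a maximal metric cannot be
assumed to have generic spectral data. In genus zero, deformations that control
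the spectral index were used by Ejiri~\cite{Eji}.

\subsection{Organization of the paper}

In sec.~\ref{sec:moutard} we prove Theorem~\ref{th:moutard} and remove the
bubble. The Fermi curve is constructed in sec.~\ref{sec:curve}, and the
potentials attached to it are studied in sec.~\ref{sec:data}.
Theorem~\ref{th:tau} is proved in sec.~\ref{sec:pick}, and
Theorems~\ref{th:main} and~\ref{th:reduction} in sec.~\ref{sec:proofs}. The
remaining cases are the subject of sec.~\ref{sec:disc}.

\section{The index of the Moutard transform}\label{sec:moutard}

\begin{proof}[Proof of Theorem~\ref{th:moutard}]
Put \(\tilde V=V+2\Delta\log\tau\). For smooth functions
\(f\colon\T\to\mathbb R\) and \(v\colon\T\to\C\) set
\begin{gather*}
G=\bar\chi v+\chi\bar v,\qquad
m=\bar\chi\,\partial v+\chi\,\partial\bar v,\qquad
r=v\,\partial\bar\chi+\bar v\,\partial\chi,\\
s=\db v\,\partial\bar\chi+\db\bar v\,\partial\chi,\qquad
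q=\partial f+m.
\end{gather*}
Then \(\partial G=m+r\) and \(\db r=s-VG/4\), and~\eqref{eq:tau} gives
\(r\bar m-Gs=\partial\tau\,(\bar v\,\db v-v\,\db\bar v)\). Also,
\[
|\partial(f+G)|^2=|q|^2+\Re\bigl(r\,\db(2f+G)\bigr)+\Re(r\bar m).
\]
Integrating by parts twice, we obtain
\begin{equation}\label{eq:Q1}
\tfrac14Q_V(f+G)=\int|q|^2-\tfrac14Vf^2-2f\Re s
+\tau\bigl(|\partial v|^2-|\partial\bar v|^2\bigr).
\end{equation}
Next, put
\[
e=\partial f+f\,\partial\log\tau,\qquad
\alpha=\tau\,\partial v-f\,\partial\chi,\qquad
\beta=\tau\,\partial\bar v+f\,\partial\bar\chi.
\]
One integration by parts gives
\(\frac14Q_{\tilde V}(f)=\int|e|^2-\frac14Vf^2-f^2\tau^{-1}\partial\db\tau\).
Subtract~\eqref{eq:Q1} and use
\(\partial\db\tau=|\partial\chi|^2-|\partial\bar\chi|^2\). The result is
\begin{equation}\label{eq:Q2}
\tfrac14\bigl(Q_{\tilde V}(f)-Q_V(f+G)\bigr)=
\int|e|^2-|q|^2+\frac{|\beta|^2-|\alpha|^2}\tau.
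\end{equation}

Suppose that \(\alpha=-\chi q\), and put \(b=\beta-\bar\chi q\). The identity
\(\bar\chi\alpha+\chi\beta=\tau(q-e)\) then reads \(e=q-\chi b/\tau\). Hence the
integrand in~\eqref{eq:Q2} equals \(|b|^2(\tau+|\chi|^2)/\tau^2\), and
\begin{equation}\label{eq:Q3}
Q_V(f+G)\le Q_{\tilde V}(f).
\end{equation}
The condition \(\alpha=-\chi q\) is the equation
\begin{equation}\label{eq:beltrami}
(\tau+|\chi|^2)\,\partial v+\chi^2\,\partial\bar v=
f\,\partial\chi-\chi\,\partial f.
\end{equation}
The real linear operator on the left is elliptic and homotopic to \(\partial\)
through elliptic operators, so it has Fredholm index zero. An element of its
kernel satisfies \(|\partial v|\le c|\partial\bar v|\) with \(c<1\). It is
therefore constant, because \(\int|\partial v|^2=\int|\partial\bar v|^2\). Thus
the cokernel has real dimension two.

Consequently, for \(f\) in a subspace of codimension at most two we can
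solve~\eqref{eq:beltrami} with \(v\) depending linearly on \(f\).
By~\eqref{eq:Q3}, the map \(f\mapsto f+G\) sends any negative definite subspace
for \(Q_{\tilde V}\) inside this subspace injectively to a negative definite
subspace for \(Q_V\).
\end{proof}

We shall use the following result of Grigor'yan, Nadirashvili, and
Sire~\cite{GNS}, see also~\cite[Theorem~2.7]{KNPP2}. For every potential \(W\),
\begin{equation}\label{eq:GNS}
\ind W\le l\quad\Longrightarrow\quad\int W\le\Lambda_l(\T,[g]).
\end{equation}
Here \(\Lambda_0=0\), and the case \(l=0\) follows by testing with a constant.

\begin{proposition}\label{pr:bubble}
Let \(\ind V\le k\), let \(\chi\) be a periodic solution, and let \(\tau\ge0\)
be a periodic function satisfying~\eqref{eq:tau}. Suppose that
\(\tau=|z|^{2j}+O(|z|^{2j+1})\) at the origin, where \(j\ge1\). Then
\(k+3-2j\ge0\) and
\[
\int V\le\Lambda_{k+3-2j}(\T,[g])+8\pi j.
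\]
\end{proposition}

\begin{proof}
Put \(V_\varepsilon=V+2\Delta\log(\tau+\varepsilon^{2j})\). Then
\(\int V_\varepsilon=\int V\), and \(\ind V_\varepsilon\le k+2\) by
Theorem~\ref{th:moutard}. As \(\varepsilon\to0\),
\[
\varepsilon^2V_\varepsilon(\varepsilon z)\to2\Delta\log(1+|z|^{2j})
\]
locally uniformly on \(\C\). The limit is the energy density of
\(z\mapsto z^j\in\Sp^2\). For the metric induced by this map, the functions
\[
|z|^{|l|}e^{il\arg z}(1+|z|^{2j})^{-|l|/j},\qquad|l|<j,
\]
are eigenfunctions with eigenvalues \(\frac{|l|}j\bigl(\frac{|l|}j+1\bigr)<2\).
They can be cut off near infinity, since a point has zero capacity. So for fixed
\(r>0\) and small \(\varepsilon\), the form \(Q_{V_\varepsilon}\) is negative
definite on a \((2j-1)\)-dimensional space of functions supported in
\(\{|z|<r\}\).

Choose a smooth function \(0\le\zeta\le1\) that vanishes for \(|z|\le r\) and
equals one outside \(\{|z|<\sqrt r\}\), with \(\int|d\zeta|^2\to0\) as
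\(r\to0\). As in~\cite[sec.~3]{Kang}, put
\(W=\zeta^2V_\varepsilon+\zeta\Delta\zeta\). Then
\[
Q_{V_\varepsilon}(\zeta f)=\int\zeta^2|df|^2-Wf^2\le Q_W(f),
\]
and therefore \(\ind W\le(k+2)-(2j-1)\). Near the origin, \(V_\varepsilon\)
converges in the sense of distributions to \(8\pi j\,\delta_0\) plus a function
of size \(O(1/|z|)\). Hence
\[
\lim_{r\to0}\lim_{\varepsilon\to0}\int W=\int V-8\pi j,
\]
and~\eqref{eq:GNS} concludes the proof.
\end{proof}

\section{The Fermi curve of a minimal torus}\label{sec:curve}

Let \(u\colon\T\to\Sp^n\) be a linearly full minimal torus with nonzero flux,
and put \(V=|du|^2\). Let \(\langle\cdot,\cdot\rangle\) be the complex bilinear
product on \(\C^{n+1}\), and let \(\nabla\) be the induced connection on
\(u^\perp\otimes\C\). For \(E\in\C^*\) consider the system
\begin{equation}\label{eq:lax}
\partial\psi=\langle X,u_z\rangle,\quad
\nabla_zX=-E^{-1}\psi u_z,\qquad
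\db\psi=E\langle X,u_{\bar z}\rangle,\quad
\nabla_{\bar z}X=-\psi u_{\bar z}
\end{equation}
for a function \(\psi\) and a section \(X\) of \(u^\perp\otimes\C\) over \(\C\).
In terms of \(w=\psi u+E^{1/2}X\) and \(\Phi=du\,u^T-u\,du^T\) it reads
\begin{equation}\label{eq:family}
dw=(1-E^{-1/2})\Phi^{1,0}w+(1-E^{1/2})\Phi^{0,1}w.
\end{equation}
This is the usual family of flat connections of a harmonic map~\cite{Poh}. So
the solutions \(v=(\psi,X)\) of~\eqref{eq:lax} form a space \(\cV_E\) of
dimension \(n+1\). The following facts are checked by differentiation.

\begin{itemize}
\item The function \(\psi\) is a solution for \(V\). If \(\psi=0\), then \(X\)
is a constant vector orthogonal to \(u\), and so \(X=0\).
\item The expression \((v,v')=\psi\psi'+E\langle X,X'\rangle\) is constant on
\(\C\).
\item The map \((\psi,X)\mapsto(\bar\psi,\bar E\bar X)\) sends \(\cV_E\) to
\(\cV_{1/\bar E}\).
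\end{itemize}

The lattice \(\Gamma\) acts on \(\cV_E\) by translations and preserves
\((\cdot,\cdot)\). The action is unitary for \(|E|=1\) and trivial for \(E=1\).
Consider the analytic curve of pairs \((E,\mu)\), where
\(\mu\colon\Gamma\to\C^*\) is a joint eigenvalue on \(\cV_E\). It carries the
commuting involutions
\[
\sigma(E,\mu)=(E,\mu^{-1}),\qquad
\rho(E,\mu)=(1/\bar E,1/\bar\mu),\qquad\kappa=\rho\sigma.
\]
Locally we write \(\mu(\gamma)=e^{\lambda\gamma+\xi\bar\gamma}\).

\begin{proposition}\label{pr:curve}
Exactly one irreducible component of this curve has \(\mu\not\equiv1\). Its
normalization extends over \(E=0,\infty\) to a compact Riemann surface
\(\Sigma\), and the joint eigenspace at a generic point of \(\Sigma\) is a line.
Moreover:
\begin{enumerate}[label=(\roman*)]
\item The set \(\Sigma_+=\{|E|<1\}\) is connected. Its boundary
\(\cC=\{|E|=1\}\) is the fixed locus of \(\rho\). On \(\cC\) we have
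\(dE\ne0\), and \(\sigma\) has no fixed points there.
\item The map \(\mu\) is holomorphic on \(\Sigma_+\) except at one point \(o\).
For a suitable branch, \(\lambda^{-1}\) is a local coordinate at \(o\),
\(\lambda\circ\sigma=-\lambda\), and
\[
\xi=-\frac{\int V}{4\Area(\C/\Gamma)}\,\lambda^{-1}+O(\lambda^{-2}),\qquad
E=O(\lambda^{-4}).
\]
\item The degree of \(E\) on \(\Sigma\) is at least the rank of the flux.
\end{enumerate}
\end{proposition}

\begin{proof}
Write~\eqref{eq:lax} as \(D'_Ev=D''_Ev=0\), where \(D'_E\) and \(D''_E\) have
principal parts \(\partial\) and \(\db\). These operators commute, and \(D''_E\)
is holomorphic at \(E=0\). A joint eigenvector has the form
\(e^{\lambda z+\xi\bar z}\varphi\), where \(\varphi\) is periodic and
\[
(D'_E+\lambda)\varphi=(D''_E+\xi)\varphi=0.
\]
The number \(\xi\) is determined by \(\mu\) modulo the lattice \(\Gamma'\) of
those \(\xi\) for which \(e^{\xi\bar z-\bar\xi z}\) is periodic.

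On periodic sections, \(D''_E+\xi\) is a holomorphic Fredholm family of index
zero. The points \((E,\xi)\in\C\times\C/\Gamma'\) at which it is not invertible
form an analytic set. Over \(E\ne0\) the fibres of this set are finite, since a
nonzero kernel contains an eigenvector of \(D'_E\). We discard the component
\(\{E=0\}\), if it is present, and obtain a curve that is finite over \(\C\).
Along a branch through \(E=0\) with parameter \(t\), the kernels for small
\(t\ne0\) have a frame that is holomorphic at \(t=0\). In this frame \(D'_E\) is
a meromorphic matrix. Hence the normalized curve of pairs \((E,\mu)\) extends
over \(E=0\), with \(\xi\) holomorphic and with \(\lambda\) and the joint
eigenspaces meromorphic. By symmetry it extends over \(E=\infty\).

Consider a pole of \(\lambda\) over \(E=0\), and expand \(\varphi=(\phi,N)\) in
a Laurent series in a local parameter \(t\). The operators \(\lambda+\partial\)
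and \(\lambda+\nabla_z\) are invertible on such series, and we have
\begin{gather}
EN=-(\lambda+\nabla_z)^{-1}(\phi u_z),\qquad
E(\lambda+\partial)\phi=
-\bigl\langle(\lambda+\nabla_z)^{-1}(\phi u_z),u_z\bigr\rangle,
\label{eq:formalE}\\
(\db+\xi)\phi=-\tfrac14(\lambda+\partial)^{-1}(V\phi).\label{eq:formalxi}
\end{gather}
The leading coefficient of \(\phi\) is annihilated by \(\db+\xi(0)\). So we may
choose the branch with \(\xi(0)=0\), and this coefficient is then constant.
Normalize \(\phi\) to have mean one.

Every smooth function on \(\T\) is uniquely the sum of a constant and \(\db\) of
a function of mean zero. Thus~\eqref{eq:formalxi} determines \(\xi\) and
\(\phi\) recursively, as power series in \(\lambda^{-1}\) that depend only on
\(V\). Then~\eqref{eq:formalE} determines \(E\) and \(N\). It follows that there
is at most one pole \(o\), that \(\lambda^{-1}\) is a coordinate there, and that
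the nearby eigenspaces are lines. Uniqueness also gives
\(\lambda\circ\sigma=-\lambda\). The expansion of \(\xi\) is obtained by taking
the mean of~\eqref{eq:formalxi}. Finally, \(E=O(\lambda^{-4})\)
by~\eqref{eq:formalE}, because
\(\langle u_z,u_z\rangle=\langle\nabla_zu_z,u_z\rangle=0\).

On a component of \(\{|E|<1\}\) without a pole of \(\lambda\), the harmonic
functions \(\log|\mu(\gamma)|\) vanish on the boundary. So \(\mu\) is constant
there, and its value at \(E=1\) shows that \(\mu=1\). Hence there is at most one
component \(\Sigma\) with \(\mu\not\equiv1\), and \(\Sigma_+\) is connected.

For generic \(E\) on the unit circle, the periodic vectors have codimension
\(\deg E\) in \(\cV_E\), or codimension zero if there is no such component.
By~\eqref{eq:family}, the derivative at \(E=1\) of the monodromy along
\(\gamma\) is a fixed nonzero multiple of \(B_\gamma\). Lower semicontinuity of
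the rank now gives the existence of \(\Sigma\) and~(iii).

Unitarity shows that \(\cC\) is the fixed locus of \(\rho\). In particular it is
a smooth curve, so \(dE\ne0\) on \(\cC\). Since \(E\circ\sigma=E\) and
\(\sigma\ne\mathrm{id}\), part~(i) follows.
\end{proof}

Put \(\bar o=\rho(o)\), \(\Sigma_-=\rho(\Sigma_+)\), and
\(\Sigma^\circ=\Sigma\setminus\{o,\bar o\}\). Orient \(\cC\) as the boundary of
\(\Sigma_+\). For a function \(s\) write \(s^\kappa=\overline{s\circ\kappa}\).

Let \(v_P\) be the eigenvector at \(P\in\Sigma\), normalized so that its first
component \(\psi_z(P)\) equals one at \(z=0\). The functions \(\psi_z\) are
meromorphic on \(\Sigma^\circ\), and their poles are bounded by a fixed divisor.
They satisfy \(\psi_z^\kappa=\psi_z\), and
\(\psi_z=e^{\lambda z}(1+O(\lambda^{-1}))\) at \(o\). The meromorphic
differential
\[
\Omega=\frac1{2\pi i}\,\frac{dE}{E\,(v_P,v_{\sigma P})}
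\]
is \(\sigma\)-invariant. On \(\cC\) we have \((v_P,v_{\sigma P})=|\psi|^2+|X|^2\),
so \(\Omega\ge0\) and \(|\psi_z|^2\Omega\) is bounded there. We write
\[
[s,s']=s\,(s'\circ\sigma)\,\Omega.
\]

\begin{proposition}\label{pr:kernel}
The differential \(2\pi i\,\Omega\) has a simple pole at \(o\) with residue one,
and
\[
2\pi i\sum_{P\in\Sigma_+\setminus\{o\}}\Res_P[\psi_z,\psi_w]=-K^0(z,w),
\]
where \(K^0\) is a real positive semidefinite kernel, periodic in each variable.
If \(\deg E\le n\), then \(K^0\ne0\).
\end{proposition}

\begin{proof}
Let \(K_E(\cdot,w)\) be the first component of the element of \(\cV_E\) that
equals \((1,0)\) at \(w\). Equivalently, \(K_E(z,w)=\sum\psi_i(z)\psi_i(w)\),
where the sum is over an orthonormal basis for \((\cdot,\cdot)\). Let \(K\) be
the mean of \(K_E\) over the unit circle. By~\eqref{eq:lax}, for \(l\ge1\) the
derivatives \(\partial_z^lK_E\) and \(\db_z^lK_E\) at \(z=w\) are polynomials
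without constant term in \(E^{-1}\) and in \(E\) respectively. Thus
\begin{equation}\label{eq:riemann}
K=1,\quad\partial_z^lK=\db_z^lK=0\qquad\text{at }z=w,\quad l\ge1.
\end{equation}
Splitting \(\cV_E\) into the periodic vectors and the lines \(\C v_P\), we get
\[
K(z,w)=K^0(z,w)+\oint_\cC[\psi_z,\psi_w].
\]
Here \(K^0\) is the contribution of the periodic vectors, and it has the stated
properties. It has finite rank, since \(\nul V<\infty\). Put
\(R(z,w)=2\pi i\Res_o[\psi_z,\psi_w]\). By the residue theorem, \(K-R\) has
finite rank. We have to show that \(K=R\).

For a formal differential
\(\Omega_0=(1+c_2\lambda^{-2}+c_4\lambda^{-4}+\ldots)\,d\log\lambda^{-1}\) and
differential operators \(A,A'\) in \(z\), put
\[
\{A,A'\}=\Res_o\,(A\psi_z)\,\bigl((A'\psi_z)\circ\sigma\bigr)\,\Omega_0.
\]
This is a periodic function of \(z\). It is symmetric in \(A,A'\) and obeys the
Leibniz rule. We have \(\{1,1\}=1\), and \(\{\db^l,1\}=0\) for \(l\ge1\).

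We choose the \(c_l\) so that all \(r_l=\{\partial^l,1\}\), \(l\ge1\), vanish,
following Calabi's argument~\cite{Cal}. Suppose that \(r_1=\ldots=r_{l-1}=0\).
Then \(\{\partial^p,\partial^q\}\) vanishes for \(0<p+q<l\) and equals
\((-1)^qr_l\) for \(p+q=l\). For odd \(l\), symmetry gives \(r_l=0\). For even
\(l\), the equation for \(\psi_z\) gives \(\db\{\partial^{l-1},\partial\}=0\).
So \(r_l\) is constant, and it can be removed by changing \(c_l\).

With this choice, \eqref{eq:riemann}, the equation, and the Leibniz rule show
that \(\{A,A'\}=A_zA'_wK|_{w=z}\) for all \(A,A'\). Hence the bilinear form
\[
(A,A')\mapsto\Res_o\,(A\psi_z)\,\bigl((A'\psi_z)\circ\sigma\bigr)\,
(\Omega_0-2\pi i\,\Omega)\Big|_{z=0}
\]
has finite rank. At \(z=0\) the function \(\partial^p\psi_z\) has a pole of order
exactly \(p\) at \(o\). The functions \(\db^q\psi_z\) are holomorphic at \(o\),
and they are linearly independent because of their poles at \(\bar o\). Since
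\(\Sigma\) is connected, their span contains functions with arbitrarily large
finite orders of vanishing at \(o\). If \(\Omega_0\ne2\pi i\,\Omega\), this
produces nonsingular triangular minors of every size, a contradiction. So
\(\Omega_0=2\pi i\,\Omega\), and the analytic functions \(K\) and \(R\) have the
same jets on the diagonal.
\end{proof}

\section{Potentials with a given Fermi curve}\label{sec:data}

Let \(F\) be the set of fixed points of \(\sigma\) in \(\Sigma^\circ\), and let
\(F_1\) consist of the points of \(F\cap\Sigma_+\) at which \(\mu=1\). The
divisor of \(\Omega\) is invariant under \(\sigma\) and \(\rho\). It has odd
multiplicities on \(F\) and even multiplicities on \(\cC\). So we can choose a
\(\kappa\)-invariant divisor \(D\) on \(\Sigma^\circ\) with
\begin{equation}\label{eq:D}
(\Omega)=D+\sigma D-F-o-\bar o.
\end{equation}

A \textbf{weight} is a real analytic function \(a\colon\cC\to\mathbb R\) with
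\(a\circ\sigma=-a\). A \textbf{section} of weight \(a\) is a pair \(s=(s_+,s_-)\)
of meromorphic functions near \(\overline\Sigma_\pm\cap\Sigma^\circ\) such that
\(s_-=e^as_+\) on \(\cC\). The \textbf{order} of \(s\) at \(P\) is its usual
order plus the multiplicity of \(P\) in \(D\). We call \(s\) \textbf{regular} at
\(P\) if this order is nonnegative.

If \(s,s'\) are sections, then so is \(s^\kappa\), and \([s,s']\) has no jump
across \(\cC\). On \(\cC\) we have
\begin{equation}\label{eq:positive}
[s,s^\kappa]=e^a|s_+|^2\,\Omega\ge0.
\end{equation}

Let \(\cK\) be the space of families \((s_P)_{P\in\Sigma^\circ}\) of formal
Laurent germs of sections, almost all of them regular. Let \(\cO\subset\cK\)
consist of the regular families, and define \(\cO(Y)\) for a divisor \(Y\) as
usual. On \(\cK\) we have the symmetric bilinear forms
\[
\omega_\pm(s,s')=2\pi i\sum_{P\in\Sigma_\pm\cap\Sigma^\circ}\Res_P[s,s']
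+\pi i\sum_{P\in\cC}\Res_P[s,s'],\qquad\omega=\omega_++\omega_-.
\]
They satisfy
\begin{equation}\label{eq:conj}
\overline{\omega_\pm(s,s')}=-\omega_\mp(s^\kappa,s'^\kappa).
\end{equation}
By~\eqref{eq:D}, the orthogonal complement of \(\cO\) for \(\omega\) is
\(\cO(-F)\). We call a subspace \(\cL\subset\cK\) \textbf{admissible} if
\begin{enumerate}[label=(\alph*)]
\item \(\cO(-Y)\subset\cL\subset\cO(Y)\) for some effective divisor \(Y\) on
\(\Sigma^\circ\setminus\cC\), which we take invariant under \(\sigma\) and
\(\rho\);
\item \(\cL^\perp=\cL\) with respect to \(\omega\);
\item \(\cL\) is invariant under \(s\mapsto s^\kappa\) and under multiplication
by each \(\mu(\gamma)\);
\item the form \(h(s,s')=\omega_+(s,s'^\kappa)\) is negative semidefinite on
\(\cL\).
\end{enumerate}
The form \(h\) is Hermitian on \(\cL\) by (b), (c), and~\eqref{eq:conj}. None of
these conditions depends on the weight.

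A section has \textbf{type} \((z;p,q)\) if \(e^{-\lambda z}s\) has a pole of
order at most \(p\) at \(o\) and \(e^{-\lambda^\kappa\bar z}s\) has a pole of
order at most \(q\) at \(\bar o\). Let \(M_z(p,q)\) be the space of such sections
whose family of germs lies in \(\cL\).

\begin{proposition}\label{pr:inverse}
Let \(\cL\) be admissible and let \(a\) be a weight.
\begin{enumerate}[label=(\roman*)]
\item We have \(M_z(0,-1)=M_z(-1,0)=0\). For each \(\ell\in\cK\) there is a
unique section \(s\) of type \((z;-1,0)\) with \(s-\ell\in\cL\).
\item There is a unique \(\psi_z\in M_z(0,0)\) with \(e^{-\lambda z}\psi_z=1\)
at \(o\). It satisfies \(\psi_z^\kappa=\psi_z\), and as a function of \(z\) it
is a solution for a real analytic potential \(V_{a,\cL}\) with
\(\int V_{a,\cL}=\int V\).
\item For fixed \(Y\), the potential \(V_{ta,\cL}\) depends continuously on
\((t,\cL)\).
\end{enumerate}
\end{proposition}

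\begin{proof}
The sections of type \((z;p,q)\) that are regular on \(\Sigma^\circ\) are the
holomorphic sections of a line bundle of degree \(\deg D+p+q\). By~\eqref{eq:D}
and the Riemann--Roch theorem, its Euler characteristic is \(p+q+1+|F|/2\).
Since \(\cO^\perp=\cO(-F)\), condition~(b) shows that \(\cL\) has relative
dimension \(-|F|/2\) with respect to \(\cO\). So the map from sections of type
\((z;p,q)\) to \(\cK/\cL\) has index \(p+q+1\). Its kernel is \(M_z(p,q)\).

If \(s\) belongs to \(M_z(0,-1)\) or \(M_z(-1,0)\), then \([s,s^\kappa]\) is
holomorphic at \(o\). Hence \(\oint_\cC[s,s^\kappa]=h(s,s)\le0\), and \(s=0\)
by~\eqref{eq:positive}. This proves~(i). It also gives
\(\dim M_z(p,q)=p+q+1\) for \(p,q\ge0\), and the existence and uniqueness of
\(\psi_z\). The linear problem that defines \(\psi_z\) is invertible and depends
analytically on \((z,t,\cL)\), so its solution depends analytically on these
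parameters.

Let \(c\) be the leading coefficient of \(\psi_z\) at \(\bar o\). The residue
theorem for \([\psi_z,\psi_z]\) gives \(c^2=1\), so
\(\psi_z^\kappa=c\psi_z\). Then
\(0<\oint_\cC[\psi_z,\psi_z^\kappa]=c+h(\psi_z,\psi_z)\), and so \(c=1\).

Both leading coefficients are constant, and therefore
\(\Delta\psi_z\in M_z(0,0)\). Thus \(\Delta\psi_z=-V_{a,\cL}(z)\psi_z\) with
\(V_{a,\cL}\) real. By uniqueness \(\psi_{z+\gamma}=\mu(\gamma)\psi_z\), so
\(V_{a,\cL}\) is periodic. The periodic factor of \(\psi_z\) near \(o\)
satisfies~\eqref{eq:formalxi} with \(V_{a,\cL}\) in place of \(V\). Taking the
mean and comparing with Proposition~\ref{pr:curve}(ii), we get
\(\int V_{a,\cL}=\int V\).
\end{proof}

\begin{proposition}\label{pr:nullity}
The map \(\ell\mapsto\omega(\psi_z,\ell)\) embeds \(\cK/\cL\) into the space of
solutions for \(V_{a,\cL}\). It identifies the classes fixed by all
\(\mu(\gamma)\) with the periodic solutions.
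\end{proposition}

\begin{proof}
The sections \(\psi_z,\partial^l\psi_z,\db^l\psi_z\), \(l\ge1\), form a basis of
\(M_z=\bigcup_{p,q}M_z(p,q)\). By the Riemann--Roch theorem, any finite set of
jets of an element of \(\cL\) is matched by an element of \(M_0\). Together
with~(b), this gives injectivity. It follows that \(\omega(\psi_z,\ell)\) is
periodic exactly when the class of \(\ell\) is fixed.

It remains to represent an arbitrary periodic solution \(\phi\) in this form.
Let \(\alpha\) be a meromorphic function on \(\Sigma\), holomorphic on
\(\Sigma^\circ\) and vanishing on \(2Y\). Then \(\alpha\psi_z=A_\alpha\psi_z\)
for a differential operator \(A_\alpha\) with periodic coefficients, which we
obtain by expanding in the above basis. That basis also shows that any operator
annihilating \(\psi_z\) is a left multiple of \(\Delta+V_{a,\cL}\). Hence
\(A_\alpha\) preserves the finite-dimensional space of periodic solutions. The
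functions \(\alpha\) form an infinite-dimensional space, so \(A_\alpha\phi=0\)
for some \(\alpha\ne0\).

The functional \(A\psi_z|_{z=0}\mapsto A\phi(0)\) on \(M_0\) is well defined and
vanishes on \(\alpha M_0\). Therefore it depends only on finitely many jets at
the zeros of \(\alpha\) in \(\Sigma^\circ\), and it equals
\(\omega(\cdot,\ell)\) for some \(\ell\in\cK\). The analytic functions \(\phi\)
and \(\omega(\psi_z,\ell)\) have the same jets at the origin, so they coincide.
\end{proof}

In particular, \(\nul V_{a,\cL}\) depends only on the \(\Gamma\)-module
\(\cK/\cL\) at the points where \(\mu=1\). We shall use two standard facts about
continuous families of potentials. The index is constant along a path on which
the nullity is constant, and it cannot increase in a limit.

\begin{proposition}\label{pr:direct}
We have \(V=V_{0,\cL}\) for some admissible \(\cL\). If \(\deg E\le n\), then
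\(\mu(x)=1\) for some \(x\in\Sigma_+\setminus\{o\}\).
\end{proposition}

\begin{proof}
The functions \(\psi_z\) of sec.~\ref{sec:curve} are sections of weight zero.
They are regular on \(\cC\), since \(|\psi_z|^2\Omega\) is bounded there. Let
\(\cL\) be the sum of their span and \(\cO(-Y)\), where \(Y\) is sufficiently
large. By Proposition~\ref{pr:kernel} and~\eqref{eq:conj},
\[
\omega_\pm(\psi_z,\psi_w)=\mp K^0(z,w).
\]
So \(\cL\subset\cL^\perp\), and conditions (a), (c), and (d) hold. For large
\(p\), the Riemann--Roch theorem gives
\[
\dim M_0(p,p)=2p+1-\tfrac12\dim(\cL^\perp/\cL).
\]
But \(\psi_z\) and its pure derivatives supply \(2p+1\) independent elements of
this space. Hence \(\cL^\perp=\cL\).

If \(\deg E\le n\), then \(K^0\ne0\). So for some \(w\), the functional
\(\omega_+(\cdot,\psi_w)\) on the finite-dimensional space \(\cL/\cO(-Y)\) is
nonzero and \(\Gamma\)-invariant. Thus \(\mu=1\) at a point of \(Y\), and by
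symmetry at a point of \(Y\cap\Sigma_+\).
\end{proof}

Next we simplify \(\cL\) without increasing the index.

\begin{proposition}\label{pr:reduce}
There are a divisor \(D\) as in~\eqref{eq:D} and an admissible subspace
\(\cO(-F)\subset\cL\subset\cO\) with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every weight \(a\) we have \(\ind V_{a,\cL}\le\ind V\).
\item If \(\Theta\) is holomorphic near \(\overline\Sigma_+\), constant on
\(F_1\), and bounded by one on \(\Sigma_+\), then
\(|\omega_+(\Theta s,s)|\le-h(s,s)\) for all \(s\in\cL\).
\end{enumerate}
\end{proposition}

\begin{proof}
Start with \(\cL\) from Proposition~\ref{pr:direct}. Let \(\alpha\) be a family
of holomorphic germs at the points of \(Y\), with \(\alpha\circ\sigma=-\alpha\)
and \(\alpha^\kappa=\alpha\). For real \(t\), multiplication by \(e^{t\alpha}\)
preserves \(\omega\) and \(h\) and commutes with \(\Gamma\). So
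\(e^{t\alpha}\cL\) is admissible, and by Proposition~\ref{pr:nullity} the
nullity and the index do not depend on \(t\).

We use two kinds of \(\alpha\). The first kind vanishes at all points of \(Y\),
and acts nilpotently on \(\cO(Y)/\cO(-Y)\). The second kind is the function
\(\varepsilon_x\), defined for \(x\in Y\setminus F\), that equals \(1\) near
\(x,\kappa x\), equals \(-1\) near \(\sigma x,\rho x\), and vanishes elsewhere.
In both cases \(\lim_{t\to\infty}e^{t\alpha}\cL\) exists in the Grassmannian,
and the limit is admissible and \(\alpha\)-invariant. All these operators
commute. After finitely many steps we may therefore assume that
\(\ind V_{0,\cL}\le\ind V\) and that \(\cL\) is invariant under all of them. By
complex linearity, \(\cL\) is then invariant under every \(\sigma\)-odd family
of germs that vanishes at the points of \(Y\).

Let \(x\in(Y\setminus F)\cap\Sigma_+\). The operator
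\((\varepsilon_x^2+\varepsilon_x)/2\) is the projection onto the germs at
\(x,\kappa x\), and it preserves \(\cL\). If \(s\in\cL\) is supported at these
two points, then \(h(s,s)=0\). By~(d), \(\omega_+(s,\cL)=0\). This says that the
germ \(s_x\) alone lies in \(\cL^\perp=\cL\). So the germs at \(x\) split off
from \(\cL\) and form a fractional ideal. The same holds at \(\kappa x\). We
change \(D\) so that these ideals become the regular germs. By (b) and (c), the
new divisor is \(\kappa\)-invariant and satisfies~\eqref{eq:D}.

Let \(x\in F\), and let \(t\) be an odd coordinate at \(x\). If \(s\in\cL\) had
order \(-l<0\) at \(x\), then we would have \(t^{2l}s_x\in\cL\) and
\(\omega(t^{2l}s_x,s)\ne0\). This contradicts~(b). Hence \(\cL\subset\cO\), and
consequently \(\cL\supset\cO(-F)\).

Put \(r=|F|/2\). Taking suitably normalized values on \(F\cap\Sigma_+\)
identifies the elements of \(\cO/\cO(-F)\) that satisfy \(s^\kappa=s\) with
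\(\C^r\), in such a way that
\[
h(s,s)=\sum s_i^2,\qquad\omega(s,s)=2i\Im\sum s_i^2.
\]
Conditions (b) and (d) then say that the real points of \(\cL/\cO(-F)\) form a
graph \(\{Cy+iy\mid y\in\mathbb R^r\}\), where \(C\) is real and skew-symmetric
and \(\|C\|\le1\). On \(F\) the numbers \(\mu(\gamma)\) equal \(\pm1\), and~(c)
says that \(C\) is block diagonal according to the value of \(\mu\). Shrink the
blocks with \(\mu\ne1\) linearly to zero. By Proposition~\ref{pr:nullity} this
does not change the index. Neither does the path of weights \(ta\),
\(0\le t\le1\). This proves~(i).

Now \(\cL/\cO(-F)\) is a direct sum of \(\kappa\)-invariant blocks, one for
\(F_1\) and one for each remaining point of \(F\cap\Sigma_+\). The function
\(\Theta\) takes a single value on the points of \(\Sigma_+\) in each block. On
each block, the Cauchy--Schwarz inequality gives
\(|\omega_+(s,s)|=|h(s,s^\kappa)|\le-h(s,s)\), because
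\(h(s^\kappa,s^\kappa)=h(s,s)\). Summing over the blocks proves~(ii).
\end{proof}

\section{An extremal problem on the Fermi curve}\label{sec:pick}

Let \(S=\overline\Sigma_+/\sigma\). This is a compact bordered Riemann surface,
and its double \(\Sigma/\sigma\) has some genus \(g_0\). We regard \(o\) and the
points of \(F_1\) as points of \(S\). The next statement is a form of the duality
between extremal bounded functions and differentials, due to
Garabedian~\cite{Gar} and Ahlfors~\cite{Ahl}. Choosing the weight from such a
differential is suggested by Abrahamse's solution of the Pick
problem~\cite{Abr}.

\begin{proposition}\label{pr:pick}
Let \(Z\) be an effective divisor in the interior of \(S\). Suppose that
\(\deg Z\ge2\), or that \(\deg Z=1\) and \(F_1\ne\varnothing\). Then there are a
nonconstant holomorphic function \(\Theta\) on \(S\), constant on \(F_1\), and a
meromorphic differential \(\eta_0\ne0\) on \(S\) with poles bounded by
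\(Z+F_1\), such that
\[
|\Theta|=1,\quad\Theta\eta_0\ge0\qquad\text{on }\partial S.
\]
\end{proposition}

\begin{proof}
Let \(\cW\) be the real space of differentials on \(S\) that are real on
\(\partial S\) and have poles bounded by \(Z+F_1\). Let \(\cW_0\subset\cW\)
consist of those with poles bounded by \(F_1\) and with zero integral over
\(\partial S\). The Riemann--Roch theorem on the double gives
\[
\dim\cW=g_0-1+2\deg Z+2|F_1|.
\]
It also gives \(\dim\cW_0=g_0\) if \(F_1=\varnothing\), and
\(\dim\cW_0\le g_0-1+2|F_1|\) otherwise. In both cases \(\dim\cW/\cW_0\ge2\). So
there is a functional \(l\) on \(\cW\) that vanishes on \(\cW_0\) and is not a
multiple of \(\oint_{\partial S}\).

The harmonic measure of a point of \(Z\) is an element of \(\cW\) that is
strictly positive on \(\partial S\). Let \(\theta\) maximize \(l\) on the compact
set of elements of \(\cW\) that are nonnegative on \(\partial S\) and have
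integral one. The functional \(l(\theta)\oint_{\partial S}-\,l\) is nonzero, is
nonnegative on nonnegative differentials, and vanishes on \(\cW_0\) and on
\(\theta\). By M.~Riesz's extension theorem it is given by a positive measure on
\(\partial S\). This measure is supported at some of the zeros of \(\theta\),
say at \(y_1,\ldots,y_m\), \(m\ge1\). Choose coordinates \(t_i\) centered at
\(y_i\) in which \(S\) is the upper half plane. Then there are \(\nu_i>0\) with
\begin{equation}\label{eq:measure}
\sum_i\nu_i\,\frac{\theta'}{dt_i}(y_i)=0,\qquad\theta'\in\cW_0.
\end{equation}

The space \(\cW_0\) contains all real holomorphic differentials on the double.
By~\eqref{eq:measure}, there is a meromorphic function \(f\) on the double with
principal parts \(-\nu_i/t_i\) and no other poles. We may take \(f\) real on
\(\partial S\), and then \(\Im f>0\) inside \(S\) by the maximum principle. The
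residue theorem and~\eqref{eq:measure} give
\[
\Re\sum_{x\in F_1}f(x)\Res_x\theta'=0,\qquad\theta'\in\cW_0.
\]
These residues can be any complex numbers with sum zero, so \(f\) is constant on
\(F_1\). Put
\[
\Theta=\frac{i-f}{i+f},\qquad\eta_0=\frac\theta{(1+\Theta)^2}.
\]
The only zeros of \(1+\Theta\) are simple zeros at the \(y_i\), where \(\theta\)
vanishes to order at least two. On \(\partial S\) we have
\(\Theta\eta_0=\theta/|1+\Theta|^2\ge0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tau}]
Fix \(D\) and \(\cL\) as in Proposition~\ref{pr:reduce}.

\emph{Step 1: the differential.} By Proposition~\ref{pr:curve}, the function
\(E\) has degree \(d\ge3\) on \(S\), and its zero divisor there is \(2o+Z_E\),
where \(Z_E\ge0\) and \(\deg Z_E=d-2\). If \(d\ge4\) or \(F_1\ne\varnothing\),
put \(Z=Z_E\). Otherwise \(\deg E=6\le n\) on \(\Sigma\), and
Proposition~\ref{pr:direct} provides a point \(x\in\Sigma_+\setminus F\),
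\(x\ne o\), with \(\mu(x)=1\). In this case let \(Z\) be the sum of \(Z_E\) and
the image of \(x\) in \(S\).

Take \(\Theta,\eta_0\) from Proposition~\ref{pr:pick} and set
\[
\eta=-\frac E{(1-E)^2}\,\eta_0.
\]
On \(\partial S\) we have \(\Theta\eta=\Theta\eta_0/|1-E|^2\ge0\). As a
differential on \(S\), \(\eta\) vanishes to order at least two at \(o\). It has
at most double poles on \(E^{-1}(1)\), at most simple poles on \(F_1\) and at
\(x\), and no other poles. We extend \(\Theta\) and \(\eta\) by reflection and
pull them back to \(\Sigma\). Note that \(\Theta^\kappa=1/\Theta\).

\emph{Step 2: the weight.} By Tsen's theorem, every meromorphic function on
\(\Sigma/\sigma\) is a norm from \(\Sigma\). So
\(\eta/\Omega=\cX_+\cdot(\cX_+\circ\sigma)\) for a meromorphic function
\(\cX_+\). We may multiply \(\cX_+\) by \(f/(f\circ\sigma)\), where \(f\) is a
meromorphic function near \(\overline\Sigma_+\) with any prescribed divisor.
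Thus we can distribute the order of \(\eta\) between \(P\) and \(\sigma P\) as we
wish. In view of~\eqref{eq:D}, we can arrange that the orders of \(\cX_+\) on
\(\overline\Sigma_+\) are
\begin{itemize}
\item at least \(3\) at \(o\), and at least \(1\) on \(F\setminus F_1\);
\item at least \(-1\) on \(E^{-1}(1)\) and at \(x\), and at least \(0\)
elsewhere;
\item equal at \(P\) and \(\sigma P\) for \(P\in\cC\).
\end{itemize}
For the first item, note that a differential of order \(l\) on \(S\) has order
\(2l+1\) at a fixed point of \(\sigma\). For the last one, note that \(\eta\)
has even orders on \(\cC\).

The function \(a=\log|(\cX_+\circ\sigma)/\cX_+|\) on \(\cC\) is a weight. Put
\(\cX_-=(\Theta\cX_+)^\kappa\). Since \(\Theta\cX_+\cdot(\cX_+\circ\sigma)\ge0\)
on \(\cC\), we have \(\cX_-=e^a\cX_+\) there. So \(\cX=(\cX_+,\cX_-)\) is a
section of weight \(a\) and type \((0;-3,-3)\), and
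\begin{equation}\label{eq:X}
\cX^\kappa=\Theta\cX,\qquad(\mu(\gamma)-1)\cX\in\cO(-F)\subset\cL,
\quad\gamma\in\Gamma.
\end{equation}
The second relation holds because \(\mu=1\) on \(E^{-1}(1)\), on \(F_1\), and at
\(x\). We put \(V'=V_{a,\cL}\). By Propositions~\ref{pr:inverse}
and~\ref{pr:reduce}, \(\int V'=\int V\) and \(\ind V'\le\ind V\). From now on
\(\psi_z\) refers to \(V'\).

\emph{Step 3: the functions \(\chi\) and \(\tau\).} By~\eqref{eq:X} and
Proposition~\ref{pr:nullity}, \(\chi(z)=\omega(\psi_z,\cX)\) is a periodic
solution for \(V'\). By~\eqref{eq:conj}, \(\omega(\psi_z,\cX^\kappa)=-\bar\chi\).
The derivatives of \(\psi_z\) of order at most two at \(z=0\) lie in
\(M_0(2,2)\), so their brackets with \(\cX\) are holomorphic at \(o\) and
\(\bar o\). The residue theorem shows that \(\chi=O(|z|^3)\).

Let \(\cX_z\) be the section of type \((z;-1,0)\) with
\(\ell_z:=\cX_z-\cX\in\cL\). Then \(\ell_0=0\). The residue theorem for
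\([\psi_z,\cX_z]\) shows that \(\cX_z/\psi_z=\chi(z)\) at \(\bar o\). Hence
\[
\partial\cX_z-\partial\chi\,\psi_z\in M_z(0,-1)=0,\qquad
\db\cX_z-\chi\,\db\psi_z\in M_z(-1,0)=0.
\]
Therefore the function \(\beta(z)=\omega(\ell_z,\cX^\kappa)\) satisfies
\[
\partial\beta=-\bar\chi\,\partial\chi,\qquad
\db\beta=-\chi\,\db\bar\chi,\qquad\beta(0)=0.
\]
So \(\beta\) is real, and \(\tau=-2\beta-|\chi|^2\) satisfies~\eqref{eq:tau}
with \(\tau(0)=0\).

The function \(\tau\) is not constant. Otherwise \(\bar\chi=c\chi\) for a
constant \(c\), and Proposition~\ref{pr:nullity} gives
\((\Theta+c)\cX=\cX^\kappa+c\cX\in M_0(0,-1)=0\). This is impossible, since
\(\Theta\) is not constant.

\emph{Step 4: positivity.} Fix \(z\), write \(\ell=\ell_z\), and consider the
section
\[
\delta=\cX_z^\kappa-\Theta\cX_z=\ell^\kappa-\Theta\ell.
\]
It is regular on \(\cC\), and \(\delta^\kappa=-\delta/\Theta\). Hence
\[
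[\delta,\delta^\kappa]=[\delta,\cX_z]+[\delta^\kappa,\cX_z^\kappa].
\]
The two terms on the right have at most simple poles on \(\cC\). Their principal
value integrals over \(\cC\) are complex conjugate, because \(\kappa=\sigma\) on
\(\cC\). The first term is holomorphic at \(o\). By~\eqref{eq:positive} and the
residue theorem,
\[
0\le\oint_\cC[\delta,\delta^\kappa]=2\Re\omega_+(\delta,\cX_z).
\]
Substituting \(\cX_z=\cX+\ell\) and using~\eqref{eq:X}, we find
\[
\omega_+(\delta,\cX_z)=
\omega_+(\ell^\kappa,\cX)-\omega_+(\ell,\cX^\kappa)
+h(\ell,\ell)-\omega_+(\Theta\ell,\ell).
\]
By~\eqref{eq:conj}, the first two terms together have real part \(-\beta\). By
Proposition~\ref{pr:reduce}(ii), the last two together have nonpositive real
part. Thus \(\beta\le0\), that is,
\[
\tau\ge-|\chi|^2\qquad\text{on }\C.
\]
In particular \(\tau\) is bounded below. Since \(d\tau\) is periodic, \(\tau\)
is periodic.

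Where \(\chi\ne0\), equation~\eqref{eq:tau} gives
\(\partial\tau=2i|\chi|^2\partial\arg\chi\), and so
\(d(|\chi|^{-2}*d\tau)=0\). The function \(\tau\) is analytic and nonconstant.
By the strong maximum principle, \(\chi\) vanishes at a minimum point of
\(\tau\). It follows that \(\min\tau\ge0\).

\emph{Step 5: the zero at the origin.} The functions \(\Re\chi\) and \(\Im\chi\)
are linearly independent, and \(\tau\) does not change when
\(\mathrm{SL}_2(\mathbb R)\) acts on this pair. So we may assume that their
leading terms at the origin are linearly independent. These terms are harmonic
homogeneous polynomials of degrees \(j,j'\ge3\). The leading term of \(\tau\)
has degree \(j+j'\), and its Laplacian is a nonzero multiple of their Jacobian.

If \(j\ne j'\), this Jacobian has mean zero on circles. Then so does the leading
term of \(\tau\), which contradicts \(\tau\ge0\). Hence
\(\chi=c_1z^j+c_2\bar z^j+O(|z|^{j+1})\) with \(|c_1|\ne|c_2|\), and
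by~\eqref{eq:tau}
\[
\tau=(|c_1|^2-|c_2|^2)|z|^{2j}+O(|z|^{2j+1}).
\]
The coefficient is positive, and we make it one by rescaling \(\chi\).
\end{proof}

\section{The eigenvalue bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{pr:bubble} to the potential \(V'\) of
Theorem~\ref{th:tau}. We obtain \(j\ge3\) such that \(k\ge2j-3\ge3\) and
\[
\bar\lambda_k(\T,g_u)=\int V'\le\Lambda_{k+3-2j}(\T,[g])+8\pi j.
\]
By~\eqref{eq:CE}, the right hand side is at most
\(\Lambda_{k-3}(\T,[g])+24\pi-8\pi(j-3)\). The second inequality of the theorem
also follows from~\eqref{eq:CE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
We use the existence theorem of Petrides~\cite{Pet}, which for the torus reads
as follows. Suppose that \(\Lambda_k(\T)\) is strictly greater than
\(\Lambda_k(\Sp^2)\) and than every sum
\(\Lambda_{i_1}(M_1)+\ldots+\Lambda_{i_s}(M_s)\), where \(s\ge2\), the positive
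integers \(i_l\) add up to \(k\), at most one \(M_l\) is a torus, and the others
are spheres. Then \(\Lambda_k(\T)\) is attained by the metric induced by a
branched minimal immersion \(u\) into a sphere by \(k\)-th eigenfunctions.

We have \(\Lambda_i(\Sp^2)=8\pi i\), and Conjecture~\ref{con:KLO} holds for all
\(i<k\). So each of these quantities is at most
\(8\pi^2/\sqrt3+8\pi(k-1)<\Lambda_k(\T)\), and \(u\) exists. Moreover,
\(\Lambda_k(\T)>\Lambda_{k-1}(\T)+8\pi\). In particular
\(\lambda_{k-1}(\T,g_u)<\lambda_k(\T,g_u)=2\), so the spectral index of \(u\) is
\(k\). Any minimal torus of spectral index \(k\) that attains \(\Lambda_k(\T)\)
violates the conclusion of Theorem~\ref{th:main}. Regarding it as a linearly
full map into a great sphere \(\Sp^n\), we conclude that \(n\le5\) or that its
flux has rank at most four.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{What remains of Conjecture~\ref{con:KLO}}

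Minimality enters the proof only through the double zero of \(E\) at \(o\in S\).
The other zeros of \(E\) serve as interpolation nodes, and
Proposition~\ref{pr:pick} needs two nodes, with the whole set \(F_1\) counted as
one. A torus in \(\Sp^5\) may provide only one. This reflects a real
obstruction, since the equilateral torus does better than a round sphere. Our
argument never assumes that \(k>1\), and a treatment of \(\Sp^5\) has to use
this in some way.

If the flux has rank four, then \(E\) may have degree two on \(S\), and there
are no zeros besides \(o\). One would then like to use two points of \(F_1\) as
separate nodes. This requires the matrix \(C\) from the proof of
Proposition~\ref{pr:reduce} to split on \(F_1\). Deforming this block of \(C\)
may change the index, and we have not controlled that change.

\subsection{Further questions}

We do not know whether the assumption on the flux in Theorem~\ref{th:main} can
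be removed. It would also be useful to have a version of Theorem~\ref{th:tau}
for harmonic maps that are not conformal. Such a version would restrict the
maximal metrics in a fixed conformal class, and would help to decide which of
the critical metrics constructed in~\cite{Mor} maximize higher eigenvalues.

\end{document}
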